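# Neutrino masses, anomalous magnetic moments and dark matter with a single generation of vector-like leptons and an inert scalar doublet

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inert scalar doublet with two generations of $Z_2$-odd leptons has been proposed as a common origin of neutrino masses, lepton magnetic moments and dark matter. We show that one generation is enough for the present data. With a single Majorana singlet the one-loop neutrino mass matrix has rank one, but two- and three-loop diagrams built from the same couplings raise the rank to three. We calculate these diagrams for arbitrary heavy masses, and in closed form for equal masses. An explicit choice of couplings then reproduces any generic Majorana mass matrix together with any shift of the electron magnetic moment. The muon moment keeps its Standard Model value, and an approximate symmetry suppresses $\mu\to e\gamma$. We give parameter sets for the caesium and rubidium values of $\Delta a_e$ that respect the flavour bounds and admit thermal dark matter. If a muon anomaly is also required, only the vector-like pair has to be doubled.

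## 1 Introduction

The Standard Model (SM) accounts for neither neutrino masses nor dark matter (DM). The lepton magnetic moments have long been a third reason to extend it, although their status has changed. For the muon, $\Delta a_\mu=38(63)\times10^{-11}$ is now compatible with zero [2]. For the electron, $\Delta a_e=-1.00(26)\times10^{-12}$ or $+0.35(16)\times10^{-12}$, depending on whether the fine-structure constant is taken from caesium or rubidium [2,3].

The scotogenic model [4] links neutrino masses to DM through an inert doublet and Majorana singlets. Vector-like leptons add chirally enhanced magnetic moments [5,6]. The work closest to ours is that of Sahdev [1], in which each exotic generation contains a vector-like doublet, a vector-like charged singlet and a Majorana singlet. Two generations are argued there to be necessary, since each Majorana singlet gives mass to one neutrino at one loop. The related model of Chen and Nomura [5] uses three singlets.

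Models with fewer fermions usually enlarge the scalar sector. Examples are one singlet with two inert doublets [7], the inert Zee model [8], and a recent three-loop model with one vector-like doublet and two new scalar doublets [9]. Their mass matrices have rank two at the order calculated. That higher loops can raise the rank of a neutrino mass matrix is an old observation [10]. To our knowledge, the relevant diagrams have not been calculated for the present field content.

In this paper we remove one of the two generations of Ref. [1] and add nothing. We obtain three results.

1. The neutrino mass matrix has rank three, with finite coefficients that we calculate (Sec. 3).
2. One generation accommodates the oscillation data, either value of $\Delta a_e$, the present $\Delta a_\mu$ and DM, within the bounds on charged lepton flavour violation (cLFV) (Secs. 4 and 5).
3. One Majorana singlet remains sufficient when both magnetic moments are shifted (Sec. 4.2). This number is minimal, because lepton number is conserved without it.

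All numbers below follow from the displayed analytic formulae. No numerical scan is used.

## 2 Description of the model

The $Z_2$-odd fields are a scalar doublet $\Phi=(\phi^+,\phi^0)^T$, a Dirac doublet $L=(N^D,E^D)^T$ of hypercharge $-1/2$, a Dirac singlet $E$ of hypercharge $-1$, and a Majorana singlet $N$. With $l_i$, $e_i$ and $H$ the SM leptons and Higgs doublet, we write $\mathcal L\supset-V$, where

$$
\begin{aligned}
V={}&m_L\bar LL+m_E\bar EE+\tfrac12m_N\bar NN+m_\Phi^2|\Phi|^2+\lambda_\Phi|\Phi|^4+\lambda_1|H|^2|\Phi|^2+\lambda_2|H^\dagger\Phi|^2\\
&+\Big[\lambda_3(H^\dagger\Phi)^2+\bar LH(z_LP_R+z_RP_L)E+z_N\bar L\tilde HP_RN+h_i\,\bar l_iHP_Re_i\\
&\qquad+f_i\,\bar l_i\tilde\Phi P_RN+y_i\,\bar l_i\Phi P_RE+r_i\,\bar e_i\Phi^\dagger P_LL+\text{h.c.}\Big].
\end{aligned}\tag{2.1}
$$

This is the lepton sector of Ref. [1] with one generation. The flavour vectors $f,y,r$ are called $y_{lN},y_{lE},y_{eL}$ there. As in that work, the term $\bar L\tilde HP_LN$ is absent, which is consistent because lepton number is broken only softly, by $m_N$. The masses and $\lambda_3$ are real. Vector-like quarks and gauge unification are not considered here.

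We set $\bar v=\langle H^0\rangle=174.1$ GeV and $\kappa=1/(16\pi^2)$. The scalar masses are

$$m_\pm^2=m_\Phi^2+\lambda_1\bar v^2,\qquad m_{S,P}^2=m_\pm^2+(\lambda_2\pm2\lambda_3)\bar v^2.\tag{2.2}$$

By the *equal-mass limit* we mean $m_L=m_E=m_N=m_\Phi=M$ with $z_L=z_R=z$ real. The charged eigenstates are then $E_\pm=(E^D\pm E)/\sqrt2$, with masses $M\pm z\bar v$.

The couplings $f$ and $z_N$ will be small, and we work to second order in them. Each flavour structure is calculated at its lowest order in loops and in $\bar v^2/M^2$. The expansion is made under Euclidean integrals, so degenerate masses produce no small denominators.

## 3 Radiative neutrino masses

### 3.1 The flavour structure

We define $V_{\rm eff}=\frac12m_{ij}\bar\nu_i\nu^c_j+\text{h.c.}$, which descends from the operator $(\bar l_i\tilde H)(\tilde H^Tl_j^c)$. Two selection rules determine the diagrams.

**Field numbers.** Let $n_X$ count the vertices with coupling $X$ minus their conjugates. Following the $l$, $e$, $E$, $L$ and $\Phi$ lines gives

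$$n_f+n_y+n_h=2,\quad n_r=n_h,\quad n_{z^*}=n_y,\quad n_{z_N}=2-n_f,\quad n_{\lambda_3}=1-n_y.\tag{3.1}$$

At second order in $f$ and $z_N$, the possibilities are $n_f=2,1,0$.

**Isospin.** If $g$, $\lambda_2$, $\lambda_3$, $r$ and $h_i$ vanish, there are two independent $SU(2)$ symmetries, one acting on $(l,\Phi)$ and the other on $(L,H)$. The mass operator is a triplet under each. Every contributing diagram must therefore connect the two kinds of isospin line through one of these couplings.

The lowest-order solutions are as follows.

| Coefficient | Vertices | Loops |
|---|---|---|
| $a$ | $f^2\lambda_3$ | 1 |
| $b$ | $f\,y\,z^*z_N$ times one of $g^2$, $\lambda_2$, $r^\dagger r$ | 2 |
| $c$ | $(y\,z^*z_N)^2\lambda_3$ | 3 |
| $t$ | $y\,z^*z_N^2\,h\,r$ | 2 |

The first three rows exhaust the case $h_i=0$. The last row is the only term containing $h_i$ that has fewer loops than the $h_i$-independent term with the same $n_f$. It must be kept because $h_\tau\simeq1.6\kappa$. With $w_i=h_ir_i$, we have

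$$m=a\,ff^T+b\,(fy^T+yf^T)+c\,yy^T+t\,(yw^T+wy^T).\tag{3.2}$$

It follows that

$$\det m=-a\,t^2\,[\det(f,y,w)]^2.\tag{3.3}$$

Thus one singlet and one inert doublet give mass to all three neutrinos, provided $at\neq0$ and the three vectors are independent.

### 3.2 The loop coefficients

The diagrams are evaluated in Appendix A. To state the result, define $\Delta_X(x)=1/(x+m_X^2)$ and

$$\zeta=z_R^*m_Em_L,\qquad \alpha=\zeta+z_L^*m_L^2,\qquad\beta=\zeta-z_L^*x .$$

Four kernels occur.

| | $x>x'$ | $x<x'$ |
|---|---|---|
| $k_\lambda$ | $\dfrac{\zeta(x-x')+z_L^*\left[x(x'+m_L^2)-\frac12x'(x+m_L^2)\right]}{x}$ | $\dfrac{\zeta(x-x')+z_L^*x\left[x'+\frac12(m_L^2-x)\right]}{x'}$ |
| $k_g$ | $\dfrac{3\alpha(x+2m_\Phi^2)+\frac32(\alpha-\beta)x'}{x}$ | $\dfrac{3\beta(x'+2m_\Phi^2)-\frac32(\alpha-\beta)x}{x'}$ |
| $k_r$ | $\dfrac{\beta x'}{2x}$ | $\beta\left(1-\dfrac{x}{2x'}\right)$ |
| $k_t$ | $\dfrac{z_L^*x'(x+m_L^2)}{x}$ | $\dfrac{\zeta(x-x')+z_L^*x(x'+m_L^2)}{x'}$ |

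For $A=\lambda,g,r,t$ and any function $F$, let

$$
\begin{aligned}
G_A(x')&=\Delta_L(x')\int_0^\infty x\,dx\,\Delta_\Phi(x)\Delta_E(x)\Delta_L(x)\,k_A(x,x'),\\
\mathcal I[F]&=m_N\bar v^2\int_0^\infty x'dx'\,\Delta_N(x')F(x').
\end{aligned}\tag{3.4}
$$

For arbitrary heavy masses, the coefficients are the convergent integrals

$$
\begin{aligned}
a&=2\kappa\lambda_3\,\mathcal I[\Delta_\Phi^2],&
b&=\kappa^2z_N\,\mathcal I\big[\Delta_\Phi\big(\lambda_2G_\lambda-\tfrac12g^2G_g+r^\dagger r\,G_r\big)\big],\\
c&=4\kappa^3\lambda_3z_N^2\,\mathcal I[G_\lambda^2],&
t&=\kappa^2z_N^2\,\mathcal I[\Delta_LG_t].
\end{aligned}\tag{3.5}
$$

In the equal-mass limit they become (Appendix B)

$$
\boxed{\;(a,\,b,\,c,\,t)=\frac{\bar v^2}{M}\Big(\kappa\lambda_3,\;\;-\tfrac12\kappa^2\xi\,zz_N,\;\;\big(72\zeta_3-84\big)\kappa^3\lambda_3z^2z_N^2,\;\;\tfrac7{12}\kappa^2zz_N^2\Big)\;}\tag{3.6}
$$

Here $\xi=g^2-\lambda_2+\frac12r^\dagger r$ and $\zeta_3=1.20206\ldots$, so that $72\zeta_3-84=2.548$. In particular, $at\ne0$ whenever $\lambda_3zz_N\neq0$.

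The higher loops compete with the first because they involve different couplings. The one-loop term requires $f\sim10^{-5}$, whereas $c$ and $t$ do not contain $f$. Perturbation theory is intact within each flavour structure.

These terms also matter with two generations. At the point MH1 of Ref. [1], the scalar masses imply $\lambda_3\simeq1$, and the first column of $y_{lE}z_{LE}^\dagger z_{LN}$ is approximately $(0,0.020,0)^T$. Using Eq. (3.6) with $M=650$ GeV as an estimate, the three-loop contribution to $m_{\mu\mu}$ is of order 10 eV. A one-loop fit is therefore not sufficient at that point.

### 3.3 Reproducing the oscillation data

Write $b=z_N\hat b$, $c=z_N^2\hat c$ and $t=z_N^2\hat t$, and set $\hat s=\hat c-\hat b^2/a$. Completing the square in Eq. (3.2) gives

$$m=a\,nn^T+z_N^2\big[\hat s\,yy^T+\hat t\,(yw^T+wy^T)\big],\qquad n=f+\frac ba\,y.\tag{3.7}$$

For real $z_{L,R}$, the couplings $\lambda_2$ and $r^\dagger r$ enter the coefficients through one real combination, which is $\xi$ for equal masses. We take this combination as an input in place of $\lambda_2$. Then $a$, $\hat s$ and $\hat t$ do not depend on the flavour vectors.

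To protect the muon, we impose

$$y=(y_e,0,y_\tau)^T,\qquad r=(r_e,0,r_\tau)^T.\tag{3.8}$$

Muon number is now broken only by $f_\mu\sim10^{-5}$, so these zeros are technically natural. We next show that they do not restrict the neutrino mass matrix.

Let $m$ be any complex symmetric matrix with $m_{\mu\mu}\ne0$ and $m_{ee}m_{\mu\mu}\neq m_{e\mu}^2$. The matrix

$$S_{ij}=m_{ij}-\frac{m_{i\mu}m_{j\mu}}{m_{\mu\mu}}$$

has a vanishing muon row and column, and $S_{ee}\neq0$. With either sign of $\eta$, define

$$\eta^2=\frac{S_{e\tau}^2-S_{ee}S_{\tau\tau}}{S_{ee}^2}=-\frac{\det m}{m_{\mu\mu}S_{ee}^2},\qquad\epsilon=\frac{S_{e\tau}}{S_{ee}}-\eta.\tag{3.9}$$

Choose any $y_e$ and $r_e$ with $y_e(\hat sy_e+2\hat tw_e)\neq0$, and set

$$
\begin{aligned}
y_\tau&=\epsilon\,y_e,& z_N^2&=\frac{S_{ee}}{y_e(\hat sy_e+2\hat tw_e)},\\
w_\tau&=\frac{\hat s}{\hat t}\,\eta\,y_e+(\epsilon+2\eta)w_e,\qquad& f_i&=\frac{m_{i\mu}}{\sqrt{a\,m_{\mu\mu}}}-\frac ba\,y_i .
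\end{aligned}\tag{3.10}
$$

To verify this solution, note first that $a\,nn^T=m-S$. The rest of Eq. (3.7) is $yd^T+dy^T$, with $d=z_N^2(\frac12\hat sy+\hat tw)$. Equation (3.10) gives $2y_ed_e=S_{ee}$ and $d_\tau=(\epsilon+2\eta)d_e$. The $ee$, $e\tau$ and $\tau\tau$ entries of $yd^T+dy^T$ are therefore

$$S_{ee},\qquad S_{ee}(\epsilon+\eta)=S_{e\tau},\qquad S_{ee}\big[(\epsilon+\eta)^2-\eta^2\big]=S_{\tau\tau},$$

as required.

One generation thus reproduces either mass ordering, with a massless or massive lightest neutrino and generic phases. The couplings $y_e$ and $r_e$ remain free for the magnetic moment.

## 4 Magnetic moments and cLFV decays

Let $D_{ij}$ be the coefficient of the dipole operator $\bar\ell_{iL}\sigma^{\mu\nu}\ell_{jR}F_{\mu\nu}$, normalised so that

$$\Delta a_i=2m_i\,\mathrm{Re}\,D_{ii},\qquad\Gamma(\ell_j\to\ell_i\gamma)=\tfrac14\alpha_{\rm em}m_j^3\big(|D_{ij}|^2+|D_{ji}|^2\big),\tag{4.1}$$

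where $m_i$ is a charged-lepton mass. Consider a vertex $V=\varphi\,\bar\ell_i(A_iP_R+B_iP_L)F+\text{h.c.}$ with a neutral scalar and a heavy charged fermion. The standard one-loop result [11] is

$$D_{ij}=\kappa\int_0^1du\,u^2\,\frac{m_FA_iB_j^*+\frac12(1-u)(m_jA_iA_j^*+m_iB_iB_j^*)}{u\,m_F^2+(1-u)m_\varphi^2}.\tag{4.2}$$

For a charged scalar and a neutral fermion, the prefactor $u^2$ is replaced by $-u(1-u)$. Three terms arise in the equal-mass limit.

- **Charged fermions, internal chirality flip.** The four loops of $E_\pm$ with $\phi_{S,P}$ have $A_iB_j^*=\pm y_ir_j^*/4$. They form a double difference with steps $2z\bar v$ in $m_F$ and $4\lambda_3\bar v^2$ in $m_\varphi^2$. The mixed derivative of the integral is $M^{-4}\int_0^1u^2(1-u)(4u-1)\,du=7/(60M^4)$.
- **External chirality flip.** The $yy^*$ term has the integral $\frac12\int_0^1 u^2(1-u)\,du=1/24$. The $rr^*$ terms cancel between the charged and neutral loops.
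- **Neutral fermions, internal chirality flip.** One $z_N$ insertion replaces $m_F\Delta_F$ in the propagator by $z_N^*\bar v\,\partial(m_F^2\Delta_F)/\partial m_F^2$. The resulting integral is $\int_0^1 u(1-u)^2du=1/12$.

Dropping terms of order $f^2$, their sum is

$$D_{ij}=\frac{\kappa}{M^2}\left[\frac{7\lambda_3z\bar v^3}{30M^2}\,y_ir_j^*+\frac{m_j}{24}\,y_iy_j^*+\frac{\bar vz_N^*}{12}\,f_ir_j^*\right].\tag{4.3}$$

The first term gives $\Delta a_e$ of either sign through the free product $y_er_e^*$. Because of Eq. (3.8), $D_{\mu\mu}=0$, which agrees with the measured $\Delta a_\mu$ at $0.6\sigma$. Only the last term, which is second order in the small couplings, contributes to $\mu\to e\gamma$.

The first term also gives $D_{\tau e}\simeq\epsilon D_{ee}$, and hence

$$\mathrm{Br}(\tau\to e\gamma)\gtrsim4.3\times10^{-9}\,|\epsilon|^2\left(\frac{\Delta a_e}{10^{-12}}\right)^2 .\tag{4.4}$$

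By Eq. (3.9), $\epsilon$ is fixed up to a twofold choice by the light neutrino mass matrix. The bound therefore contains no heavy mass or coupling.

As in other chirally enhanced explanations of $\Delta a_e$, the electron electric dipole moment requires $D_{ee}$ to be real to better than one part in $10^6$ [12]. This is automatic for the real couplings used below. For complex $m$, it fixes the phase of $r_e$.

### 4.1 Results

We take normal ordering, with the values [13]

$$s_{12}^2=0.308,\quad s_{23}^2=0.470,\quad s_{13}^2=0.02215,$$
$$\Delta m_{21}^2=7.49\times10^{-5}\ \text{eV}^2,\quad\Delta m_{31}^2=2.513\times10^{-3}\ \text{eV}^2.$$

We choose $\delta_{CP}=\pi$, which lies within the $1\sigma$ range of that fit, and signed eigenvalues $(-1,\ 8.712,\ 50.14)$ meV. All three neutrinos are massive, and their masses sum to $0.060$ eV. Then

$$m=\begin{pmatrix}3.058&-1.630&-8.198\\-1.630&26.76&21.68\\-8.198&21.68&28.03\end{pmatrix}\text{meV},\tag{4.5}$$

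which gives $S_{ee}=2.96$ meV, $\eta=-1.366$ and $\epsilon=-0.959$.

For the heavy sector we take $g^2=0.42$ and

$$M=350\ \text{GeV},\quad\lambda_1=0,\quad\lambda_3=0.2,\quad z=0.1,\quad y_e=0.3,\quad\xi=0 .\tag{4.6}$$

The choice $\xi=0$ only shortens the arithmetic. Equation (3.6) gives $a=0.110$ GeV, $\hat s=112$ eV and $\hat t\,h_\tau=2.07$ keV. Equation (3.10) then yields

$$f=(-0.95,\ 15.6,\ 12.7)\times10^{-6},\quad z_N=0.017,\quad y_\tau=-0.288,\quad r_\tau=-0.022,\tag{4.7}$$

and Eq. (4.3) gives $\Delta a_e=3.19\times10^{-12}\,r_e$. The two determinations of the fine-structure constant lead to the following parameter sets.

| | Rubidium | Caesium | Limit |
|---|---|---|---|
| $r_e$ | $0.110$ | $-0.314$ | |
| $\lambda_2$ | $0.43$ | $0.47$ | |
| $10^{12}\Delta a_e$ | $0.35$ | $-1.00$ | |
| $\mathrm{Br}(\mu\to e\gamma)$ | $3.5\times10^{-15}$ | $2.9\times10^{-14}$ | $1.5\times10^{-13}$ [14] |
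| $\mathrm{Br}(\tau\to e\gamma)$ | $1.2\times10^{-9}$ | $4.7\times10^{-9}$ | $3.3\times10^{-8}$ [15] |

Since $\lambda_2>2\lambda_3$, the $\Phi$-dependent part of the potential is non-negative for $\lambda_\Phi>0$. The $Z_2$-preserving vacuum is thus the global minimum at tree level.

We estimate the remaining cLFV channels by power counting. Non-dipole amplitudes that change muon number are suppressed relative to $G_F$ by at least $\kappa f_\mu z_N\sim2\times10^{-9}$. Hence $\mu\to3e$, $\mu$–$e$ conversion and $\tau\to\mu$ transitions lie far below their limits. For $\tau\to3e$, the relative amplitude is at most of order $\kappa y_ey_\tau\bar v^2/M^2\sim10^{-4}$. This corresponds to a branching ratio of a few times $10^{-9}$ before further coupling suppression.

Relative corrections of order $4\lambda_3\bar v^2/M^2\simeq0.2$ and $m_h^2/M^2\simeq0.13$ are expected in these numbers. Equation (3.10) is a smooth inverse of the mass formula near this point, so small corrections shift the fitted couplings without obstructing the fit.

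### 4.2 Two anomalous moments with one singlet

The enhanced term in Eq. (4.3) has rank one. It cannot shift both moments without inducing $\mu\to e\gamma$, an obstruction pointed out in Ref. [12]. Should both shifts be required, we keep the single $N$ and take two pairs $(L_i,E_i)$, $i=e,\mu$, with common masses and common $z$. Each pair couples only to its own flavour, through $y_i$ and $r_i$, and to $N$ through $z_{Ni}$.

The moments are then set independently by $y_er_e^*$ and $y_\mu r_\mu^*$. All three flavour numbers are conserved for $f=z_{Ni}=0$, so cLFV remains second order in the small couplings.

In the mass diagrams, each side of the $N$ line stays within one pair. Therefore $m=a\,nn^T+S'$, where $S'$ has no $\tau$ row or column and

$$S'_{ij}=Y_iY_j\Sigma_{ij},\qquad Y_i=z_{Ni}y_i,\qquad\Sigma_{ij}=\hat c-\frac{\hat b_i\hat b_j}{a}+\hat t\left(\frac{w_i}{y_i}+\frac{w_j}{y_j}\right).\tag{4.8}$$

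Here $\hat b_i$ is $\hat b$ with $r^\dagger r$ replaced by $|r_i|^2$.

For a target matrix, the $\tau$ row fixes $n$, and $S'_{ij}=m_{ij}-m_{i\tau}m_{j\tau}/m_{\tau\tau}$. The diagonal entries are matched by $Y_i^2=S'_{ii}/\Sigma_{ii}$. With a suitable relative sign of the $Y_i$, the off-diagonal entry is matched precisely when

$$\frac{\det m}{m_{\tau\tau}S'_{ee}S'_{\mu\mu}}=\rho\equiv\frac{\det\Sigma}{\Sigma_{ee}\Sigma_{\mu\mu}}.\tag{4.9}$$

Fix generic oscillation parameters in either ordering, and let $m_0$ be the lightest mass, including its Majorana phase. The left side is a nonzero constant times $m_0$, up to terms of order $|m_0|^2$. By the inverse function theorem, Eq. (4.9) has a solution for every sufficiently small $\rho$.

Moreover, $\Sigma$ has rank one at $r_i=0$. Thus $\rho$ tends to zero as the $y_i$ increase at fixed $y_ir_i^*$, and moderate couplings already make it small. For example, use Eq. (4.6) with $M=300$ GeV, $y_\mu=1$ and $r_\mu=0.077$. This gives $\Delta a_\mu=38\times10^{-11}$ and $\rho\simeq-0.006$.

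## 5 Dark matter

We return to one generation and the parameters of Eq. (4.6). We lower $m_N$ until the singlet-like Majorana state lies a distance $\delta$ below $E_-$, whose mass is 333 GeV. This state is the DM. The required change in $m_N$ is at most about 12%, and its effect on the neutrino fit is absorbed through Eqs. (3.5) and (3.10).

### 5.1 Relic density

As in Ref. [1], the abundance is set by coannihilation [16]. We show that a suitable $\delta$ exists in the usual non-relativistic approximation, with SM masses neglected and the splittings kept in the Boltzmann factors.

The singlet–doublet mixing angle is $\theta\simeq z_N\bar v/[2(M-m_N)]\gtrsim0.03$. At freeze-out, $T_f\simeq13$ GeV, the conversion rate $\theta^2G_F^2T_f^5$ exceeds the Hubble rate by about eight orders of magnitude. The odd particles are therefore in chemical equilibrium with one another.

First take $\delta=0$ and let $u=e^{-z\bar v/T}$. The states $E_-$, $N^D$ and $E_+$ have weights $1$, $u$ and $u^2$, and the four scalar states have weights at most $u$. Including $N$,

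$$g_{\rm eff}\le6+8u+4u^2.$$

For a lower bound on the cross section, we keep only annihilation into quarks, muon-family leptons and two photons. Inert-scalar exchange does not interfere with these channels.

A Dirac pair annihilates through a vector into a pair of Weyl fermions with $\sigma v=g_\chi^2g_f^2/(32\pi M^2)$, where $g_\chi$ and $g_f$ are the two couplings. It annihilates into photons with $\sigma v=e^4/(16\pi M^2)$. The retained fermions have $\sum T_3^2=5$ and $\sum Y^2=7$. Summing over initial states gives

$$\langle\sigma_{\rm eff}v\rangle\ge\frac{5g^4W_2+7g'^4W_1+2e^4(1+u^4)}{4\pi M^2g_{\rm eff}^2}.\tag{5.1}$$

The Boltzmann-weighted sums of squared isospin and hypercharge matrix elements are

$$W_2=\frac{1+8u+6u^2+8u^3+u^4}{16},\qquad W_1=\frac{9+6u^2+9u^4}{16}.$$

With $g'^2=0.128$ and $e^2=0.098$, the numerator of Eq. (5.1) is

$$0.139(1+u^4)+0.441(u+u^3)+0.374u^2 .$$

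It exceeds $0.139\,(6+8u+4u^2)^2/36$ by $0.070u-0.058u^2+0.194u^3+0.077u^4$, which is non-negative on $[0,1]$. Throughout freeze-out, therefore,

$$\langle\sigma_{\rm eff}v\rangle\ge\frac{0.139}{144\pi M^2}=2.9\times10^{-26}\ \text{cm}^3/\text{s}.\tag{5.2}$$

The observed abundance requires about $(2.0\text{–}2.2)\times10^{-26}$ cm³/s [17]. The DM is thus underabundant at $\delta=0$.

For $\delta>0$, the singlet's contribution to $g_{\rm eff}$ changes from $2$ to $2e^{\delta/T}$. The inverse abundance is proportional to $\int_0^{T_f}\langle\sigma_{\rm eff}v\rangle\,dT$. At $\delta=0.3$ GeV the integrand is multiplied by at least $9/(2+e^{\delta/T})^2$. This lowers the integral by less than 10%, so the DM is still underabundant. At $\delta=25$ GeV the integral falls by more than an order of magnitude, and the DM is overabundant.

By continuity, $\Omega h^2=0.12$ is reached for some $\delta$ between 0.3 and 25 GeV. We have not determined its precise value.

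For the model of Sec. 4.2, the tau family replaces the muon family among the retained channels. The numerator doubles and $g_{\rm eff}\le10+12u+8u^2$. The bound becomes $0.278/(400\pi M^2)$, which has the value in Eq. (5.2) at $M=300$ GeV.

### 5.2 Detection and cosmological constraints

Mixing shifts the singlet mass by $-z_N^2\bar v^2m_N/(M^2-m_N^2)$. Differentiating with respect to $v=\sqrt2\,\bar v$ gives its Higgs coupling $g_h$. Since $M-m_N\gtrsim z\bar v$,

$$|g_h|\le\frac{z_N^2v}{2(M-m_N)}\lesssim2.1\times10^{-3},\qquad\sigma_{\rm SI}=\frac{g_h^2f_n^2m_n^4}{\pi v^2m_h^4}\lesssim3\times10^{-48}\ \text{cm}^2.\tag{5.3}$$

Here $m_n$ is the nucleon mass and $f_n=0.3$. The LZ limit at this mass is about $10^{-47}$ cm² [18]. The axial $Z$ coupling is suppressed by $z_N^2\bar v^2/(M^2-m_N^2)<10^{-3}$, so spin-dependent scattering is also below its limit.

The longest-lived unstable state is $E_-$. Its width is at least of order $\theta^2G_F^2\delta^5/(15\pi^3)$, which gives a lifetime below $10^{-5}$ s over the range of $\delta$ found above. The nucleosynthesis constraint of Ref. [1] arose from a second singlet and is absent here. Once the coannihilating states have decayed, DM annihilation is suppressed by the small mixing, and its indirect and CMB signals are negligible.

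## 6 Collider phenomenology

The odd fermions lie between about 310 and 370 GeV, and the scalars between 350 and 390 GeV. Electroweak pair production leads to soft leptons or jets with missing momentum. For a compressed doublet spectrum with two generations, Ref. [1] obtained a lower mass limit of 160 GeV. Our masses are about twice this value, and there are half as many doublets to produce. We have not performed a new recast of the LHC searches.

## 7 Summary and conclusion

The argument that neutrino masses require two exotic generations holds only at one loop. The couplings that generate the magnetic moments, together with the singlet–doublet mixing of the DM, produce the finite two- and three-loop terms of Eq. (3.5). With these terms, a single generation gives a mass matrix of rank three, and Eq. (3.10) reproduces any generic Majorana matrix while leaving $\Delta a_e$ free.

The model has seven new Weyl leptons in place of fourteen, and no additional scalar. It accommodates either value of $\Delta a_e$ and the present $\Delta a_\mu$, and it admits thermal DM below the direct-detection limit. A muon anomaly in addition to the electron one would call for a second vector-like pair, but still only one Majorana singlet.

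The one-generation model can be tested through Eq. (4.4). Our parameter sets give $\mathrm{Br}(\tau\to e\gamma)\simeq(1\text{–}5)\times10^{-9}$, and $\mathrm{Br}(\mu\to e\gamma)$ a factor of about 5 to 40 below the current bound.

## Appendix A: Evaluation of the mass diagrams

We use Euclidean propagators $S_X(p)=(-i\not p+m_X)\Delta_X(p^2)$, with $S_0$ for a massless fermion. Each vertex gives a factor $-V$, and $m_{ij}$ is minus the sum of the diagrams at zero external momentum. At order $\bar v^2$, all internal SM fields are massless.

Let $E$ carry momentum $p$ and $N$ carry momentum $k$. Set $q=p-k$, $x=p^2$ and $x'=k^2$. Each loop measure is $\kappa\,x\,dx$ times an angular average. With $X=\max(x,x')$, the averages needed are

$$\Big\langle\frac1{q^2}\Big\rangle=\frac1X,\quad\Big\langle\frac{p\cdot k}{q^2}\Big\rangle=\frac{\min(x,x')}{2X},\quad\Big\langle\frac{p\cdot q}{q^4}\Big\rangle=\frac{\Theta(x-x')}{x},\quad\Big\langle\frac{k\cdot q}{q^4}\Big\rangle=-\frac{\Theta(x'-x)}{x'}.\tag{A.1}$$

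The first holds because $1/q^2$ is harmonic in four dimensions. The second follows from $2p\cdot k=x+x'-q^2$, and the last two are radial derivatives of the first. In every diagram the singlet line gives $P_RS_NP_R=m_N\Delta_NP_R$.

**One loop.** The two $f$ vertices are joined by $\langle\phi^{0*}\phi^{0*}\rangle=-2\lambda_3\bar v^2\Delta_\Phi^2$. This gives $a$, in agreement with the scotogenic result [4].

**A common subdiagram.** The chain $\nu$–$E$–$L$–$N$ contains $\phi^+$ and the product $H^\dagger\tilde H$, whose factors sit at the $z$ and $z_N$ vertices. This product vanishes when both fields take their vacuum values. With $H=(G^+,\bar v)^T$, its linear term is $\bar v$ times the difference of $G^-$ at the two vertices.

With $Z=z_L^*P_L+z_R^*P_R$, the chain is therefore $y_iz_N\bar v\,\Gamma$, where

$$
\begin{aligned}
\Gamma&=P_RS_E(p)Z\,[S_L(k)-S_L(p)]P_R\\
&=\Delta_E(x)\Big\{\zeta[\Delta_L(x')-\Delta_L(x)]-z_L^*\big[\not p\not k\,\Delta_L(x')-x\Delta_L(x)\big]\Big\}P_R .
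\end{aligned}\tag{A.2}
$$

When the two scalar lines end at one vertex, Eq. (A.1) gives

$$\int_p\frac{\Delta_\Phi(x)\,\Gamma}{q^2}=\kappa\,G_\lambda(x')P_R.$$

Joining this subdiagram to an $f$ vertex through $\lambda_2\bar v\,\phi^0\phi^-G^+$ gives the $\lambda_2$ term of $b$. Joining two copies through $\lambda_3(\phi^-G^+)^2$, with four contractions, gives $c$. A three-loop mass integral reduces to the square of a one-loop function in a similar way in Ref. [19].

**The coefficient $t$.** On the other side of $N$, the fermion line continues through $N^D$ and $e_R$ to $\nu_j$, absorbing the two scalars. This side contributes $w_jz_N\bar v\,\Delta_L(x')\not k\not q/q^2$. Thus

$$t=-z_N^2\bar v^2m_N\int_{p,k}\Delta_\Phi(x)\Delta_N(x')\Delta_L(x')\,\frac{\Gamma\not k\not q}{q^4}.\tag{A.3}$$

The scalar parts of $\not k\not q$ and $\not p\not k\not k\not q$ are $k\cdot q$ and $x'\,p\cdot q$. By Eq. (A.1), the last factor averages to $-\Delta_E(x)\Delta_L(x)\Delta_L(x')k_t$, which gives $t$ in Eq. (3.5).

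**The $r^\dagger r$ term.** The fermion line is $\nu$–$E$–$L$–$e_R$–$L$–$N$–$\nu$. The isospin rule requires each $r$ vertex to be joined by $\Phi$ to an external-lepton vertex. The Dirac numerator, including the $e_R$ propagator, is

$$P_R(-i\not p+m_E)Z(-i\not p+m_L)P_R\,S_0(p+k)\,P_L(-i\not k)P_R=-\beta\,\frac{(\not p+\not k)\not k}{(p+k)^2}P_R.\tag{A.4}$$

Its average is $-k_r$. The overall minus sign in the definition of $m$ then gives the term in Eq. (3.5).

**The gauge term.** The $W$ must connect the line $l$–$\Phi$–$l$ to the line $H$–$L$–$H$. The isospin factor is $\bar v^2/2$. For a Dirac string $\mathcal X$ between the $y$ and $f$ vertices, the three attachments to the first line sum to $gJ_\mu$, where

$$J_\mu[\mathcal X]=-(p+k)_\mu\Delta_\Phi(x)\Delta_\Phi(x')\,\mathcal X+\Delta_\Phi(x')\frac{\gamma_\mu\not q\,\mathcal X}{q^2}-\Delta_\Phi(x)\frac{\mathcal X\not q\gamma_\mu}{q^2}.\tag{A.5}$$

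Since $(x-x')\Delta_\Phi(x)\Delta_\Phi(x')=\Delta_\Phi(x')-\Delta_\Phi(x)$, we have $q_\mu J_\mu=0$. The result is therefore independent of the gauge parameter. Attachments to the zero-momentum Higgs legs are proportional to $q_\mu$ and drop out as well.

The remaining attachment, to $L$, has numerator $g\mathcal X_\mu$, with

$$
\begin{aligned}
\mathcal X_\mu&=P_R(-i\not p+m_E)Z(-i\not p+m_L)\,i\gamma_\mu\,(-i\not k+m_L)P_R\\
&=(\alpha\not p\gamma_\mu+\beta\gamma_\mu\not k)P_R.
\end{aligned}\tag{A.6}
$$

The scalar part of $J_\mu[\mathcal X_\mu]/q^2$ is

$$
\begin{aligned}
&-\Delta_\Phi(x)\Delta_\Phi(x')\,\frac{\alpha(x+p\cdot k)+\beta(x'+p\cdot k)}{q^2}\\
&+\Delta_\Phi(x')\,\frac{4\alpha\,p\cdot q-2\beta\,k\cdot q}{q^4}+\Delta_\Phi(x)\,\frac{2\alpha\,p\cdot q-4\beta\,k\cdot q}{q^4}.
\end{aligned}\tag{A.7}
$$

By Eq. (A.1), it averages to $\Delta_\Phi(x)\Delta_\Phi(x')k_g$. Multiplication by $-g^2\bar v^2/2$ completes the derivation of Eq. (3.5).

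## Appendix B: The integrals for equal masses

Set $M=1$, $u=x/(1+x)$ and $u'=x'/(1+x')$. The one-loop integral is $\int_0^1u'du'=\frac12$. Each two-loop integral becomes $\int_0^1\!\int_0^1uu'\,k_A\,du\,du'$. Integrating first over the larger variable leaves a polynomial, with the following results.

| | $x>x'$ | $x<x'$ | Sum for $z_L=z_R=z$ |
|---|---|---|---|
| $k_\lambda$ | $\frac14z_L^*+\frac1{12}z_R^*$ | $\frac14z_L^*-\frac1{12}z_R^*$ | $\frac12z$ |
| $k_g$ | $\frac98z_L^*+\frac58z_R^*$ | $-\frac{11}8z_L^*+\frac58z_R^*$ | $z$ |
| $k_r$ | $-\frac7{48}z_L^*+\frac1{48}z_R^*$ | $-\frac{11}{48}z_L^*+\frac5{48}z_R^*$ | $-\frac14z$ |
| $k_t$ | $\frac13z_L^*$ | $\frac13z_L^*-\frac1{12}z_R^*$ | $\frac7{12}z$ |

For the three-loop term, put $\ell=-\ln(1-u')$. Direct integration in Eq. (3.4) gives

$$G_\lambda=z\,(1-u')\left[\Big(\frac3{u'}-2\Big)\ell-2\right].\tag{B.1}$$

The integrals of $\ell$, $u'\ell$, $\ell^2$, $u'\ell^2$ and $\ell^2/u'$ over $[0,1]$ are $1$, $\frac34$, $2$, $\frac74$ and $2\zeta_3$. Hence

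$$\frac{\mathcal I[G_\lambda^2]}{z^2\bar v^2}=\int_0^1u'du'\left[\Big(\frac3{u'}-2\Big)\ell-2\right]^2=(18\zeta_3-24+7)-6+2=18\zeta_3-21 .\tag{B.2}$$

As a check, the same integral without the square equals $3-\frac32-1=\frac12$, which reproduces the first row of the table. These values give Eq. (3.6).

## References

[1] V. Sahdev, arXiv:2411.11328.

[2] R. Aliberti et al., arXiv:2505.21476.

[3] X. Fan et al., Phys. Rev. Lett. 130 (2023) 071801; R. H. Parker et al., Science 360 (2018) 191; L. Morel et al., Nature 588 (2020) 61.

[4] Z. Tao, Phys. Rev. D 54 (1996) 5693; E. Ma, Phys. Rev. D 73 (2006) 077301.

[5] C.-H. Chen and T. Nomura, arXiv:1903.03380.

[6] K.-F. Chen, C.-W. Chiang and K. Yagyu, arXiv:2006.07929; S. Jana et al., arXiv:2008.02377.

[7] P. Escribano, M. Reig and A. Vicente, arXiv:2004.05172, and references therein.

[8] R. Longas et al., arXiv:1511.01873.

[9] M. A. Loualidi, S. Nasri and M. A. Rivera, arXiv:2511.16762.

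[10] S. T. Petcov and S. T. Toshev, Phys. Lett. B 143 (1984) 175; K. S. Babu and E. Ma, Phys. Rev. Lett. 61 (1988) 674; M. A. Schmidt and A. Yu. Smirnov, arXiv:1110.0874.

[11] J. P. Leveille, Nucl. Phys. B 137 (1978) 63; L. Lavoura, Eur. Phys. J. C 29 (2003) 191.

[12] A. Crivellin, M. Hoferichter and P. Schmidt-Wellenburg, arXiv:1807.11484. For the current electric dipole limit, see T. S. Roussy et al., Science 381 (2023) 46.

[13] I. Esteban et al., arXiv:2410.05380.

[14] MEG II Collaboration, arXiv:2504.15711.

[15] BaBar Collaboration, Phys. Rev. Lett. 104 (2010) 021802.

[16] K. Griest and D. Seckel, Phys. Rev. D 43 (1991) 3191.

[17] G. Steigman, B. Dasgupta and J. F. Beacom, arXiv:1204.3622.

[18] LZ Collaboration, arXiv:2410.17036.

[19] M. Aoki, S. Kanemura and O. Seto, Phys. Rev. Lett. 102 (2009) 051805.
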